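# A determinant proof of the Guillemin–Sabatini–Zara theorems on polynomial assignments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a torus act on a closed oriented manifold, equivariantly formally and with isolated fixed points. Guillemin, Sabatini and Zara proved that the equivariant cohomology embeds in the ring of polynomial assignments, with equality exactly for GKM manifolds. They also described the image in the Hamiltonian case. We deduce these results from one determinant identity and Cramer's rule, without the Chang–Skjelbred lemma. We also correct a degree range in their description of the image.

## 1. Results

Let $T$ be a torus with Lie algebra $\mathfrak t$, and let $S=\mathbb R[\mathfrak t]$. Cohomology has real coefficients. Throughout, $M$ is a closed, oriented, equivariantly formal $T$-manifold whose fixed set $F=M^T$ is finite. Everything below splits over connected components, so we take $M$ connected.

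A *stratum* $Y$ is a connected component of the set of points with a given stabilizer algebra $\mathfrak t_Y$. Its *degree* is the codimension of $\mathfrak t_Y$ in $\mathfrak t$. A *polynomial assignment* [GGK, GSZ] gives each stratum $Y$ a polynomial $f(Y)\in\mathbb R[\mathfrak t_Y]$, subject to
$$f(Z)=f(Y)|_{\mathfrak t_Z}\qquad\text{whenever } Y\subset\overline Z .$$
Assignments form a graded ring $\mathcal A_T(M)$. Restricting a class to $H^*_{\exp\mathfrak t_Y}(\{y\})=\mathbb R[\mathfrak t_Y]$, for any $y\in Y$, defines the canonical homomorphism
$$\gamma\colon H_T^*(M)\to\mathcal A_T(M).$$
Assignments in its image are called *cohomological*. The manifold $M$ is *GKM* if every stratum of degree one has dimension at most two. (The dimension is then exactly two; see §4.)

**Theorem A** ([GSZ, Theorems 1.1, 3.10 and 4.3]). *The map $\gamma$ is injective. It is bijective if and only if $M$ is GKM.*

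A *piece* is a positive-dimensional component $X$ of $M^K$, where $K\subset T$ is a subtorus of codimension one. For a piece $X$ write
$$\dim X=2d,\qquad |X^T|=m,\qquad I_X(f)=\sum_{p\in X^T}\frac{f(p)}{e_X(p)},$$
where $e_X(p)$ is the equivariant Euler class of $T_pX$.

**Theorem B** (compare [GSZ, §7]). *Let $f$ be an assignment. Suppose that for each piece $X$ we have chosen one of the following tests whose hypothesis holds.*

* **(a)** *If $\dim X\le4$: the test is $I_X(f)\in S$.*
* **(b)** *If $M$ is Hamiltonian: the test is $I_X(f\tau_j)\in S$ for all $j$, where $(\tau_j)$ is any fixed homogeneous basis of $H^*_{T/K}(X)$ over $H^*_{T/K}(\mathrm{pt})$.*
* **(c)** *If $M$ is Hamiltonian and $m=d+1$: the test is $I_X(fc^i)\in S$ for $0\le i<d$, where $c$ is the first equivariant Chern class of $TX$.*

*Then $f$ is cohomological if and only if it passes all the chosen tests.*

Tests (a) and (c) give [GSZ, Theorem 7.14], the main theorem of that section, with one necessary correction. For $f$ of polynomial degree $k$, the statement there imposes (c) only for $i<d-k$. This suffices for a circle but not for tori of higher rank. A counterexample is given in §6.

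### Previous proofs

The surjectivity in Theorem A is a form of the theorem of Goresky, Kottwitz and MacPherson [GKM]. The shortest earlier proof of Theorem A that I know has four steps.

1. Prove the Borel localization theorem, for restriction to $M^T$ and to each $M^K$.
2. Use freeness to deduce the Chang–Skjelbred lemma [CS]: the image of $H_T^*(M)$ in $H_T^*(F)$ is the intersection of the images of the $H_T^*(M^K)$.
3. Identify the two-dimensional pieces with spheres and compute their equivariant cohomology.
4. Use the Atiyah–Bott–Berline–Vergne (ABBV) integration formula for the converse.

For accounts of the first three steps see [BrV, GS, GZ, Fr]. Tolman and Weitsman [TW] replace steps 1 and 2 by Morse theory in the Hamiltonian case. Goertsches and Mare [GM] prove analogues of these results for the assignment ring itself.

For Theorem B, step 3 is replaced by a separate determination of the image for each kind of piece. Test (a) is due to Goldin and Holm [GH] in the Hamiltonian case. Test (b) is due to Pabiniak [P] and [GSZ], and Evain [E] obtained related congruences for Chow rings. For test (c), [GSZ] uses canonical classes and Tolman's formulas for them [T].

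### What is new

The contribution is the proof, together with the correction above. It omits steps 1–3. We compute the determinant of restriction to the fixed points (Lemma 1). Cramer's rule then shows that *any* list of necessary congruences is sufficient once it is long enough (Lemma 2). Theorem A and each case of Theorem B reduce to a count.

Lemma 2 is modeled on Saito's criterion [Sa] and its analogues for splines [R, CR]. The ingredients of Lemma 1 are classical; for the rank count compare [AF, Chapter 5]. I have not found the two combined to determine the image of equivariant cohomology. The short proof of "only if" in Theorem A is that of [GSZ].

## 2. Standard facts

We use ordinary Poincaré duality and the following textbook facts; see [GS].

**Formality.** The $S$-module $H_T^*(M)$ is free, and $H_T^*(M)/\mathfrak t^*H_T^*(M)=H^*(M)$. Homogeneous classes form an $S$-basis exactly when their images form a basis of $H^*(M)$. Compact Hamiltonian manifolds are equivariantly formal [K].

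**ABBV formula** [AB, BV]. If $X$ is a closed oriented $T$-manifold with $X^T$ finite and $\eta\in H_T^*(X)$, then
$$\sum_{p\in X^T}\frac{\eta(p)}{e_X(p)}=\int_X\eta\ \in S .$$
Here $e_X(p)$ is the product of the weights at $p$, with sign fixed by the orientation. The constant term of $\int_X\eta$ is the ordinary integral. This formula has a direct proof by Stokes' theorem [BGV, §7.2], independent of steps 1–3 above.

**Fixed submanifolds.** Let $K\subset T$ be any subtorus. Each component $X$ of $M^K$ is a closed, orientable, $T$-invariant submanifold, with $T_xX=(T_xM)^K$. It has an equivariant Thom class $\theta_X\in H_T^*(M)$, which restricts to zero off $X$. For $x\in X$, the restriction of $\theta_X$ to $H_K^*(\{x\})$ is the product of the normal $K$-weights up to sign, so it is nonzero. The closure of a stratum $Y$ is a component of $M^{\exp\mathfrak t_Y}$.

## 3. The determinant

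Write $\doteq$ for equality up to a nonzero real factor. Fix a homogeneous $S$-basis $\eta_1,\dots,\eta_N$ of $H_T^*(M)$.

**Lemma 1.** *Restriction $H_T^*(M)\to S^F$ is injective, $N=|F|$, and the determinant $D=\det(\eta_i(p))$ satisfies*
$$D^2\doteq\prod_{p\in F}e_M(p).$$

*Proof.* Let $R=(\eta_i(p))$, an $N\times|F|$ matrix, and let $G=(\int_M\eta_i\eta_j)$. The ABBV formula says
$$G=R\,\operatorname{diag}\bigl(1/e_M(p)\bigr)\,R^{\mathsf T}.\tag{1}$$
Every nonzero term in the expansion of $\det G$ is homogeneous of cohomological degree $2\sum_i\deg\eta_i-N\dim M$. By Poincaré duality, the constant term of $\det G$ is nonzero. Hence $\det G$ is a nonzero constant.

So $R$ has rank $N$, which is the injectivity. The Thom classes of the fixed points restrict to nonzero multiples of the standard basis vectors of $S^F$, so $R$ also has rank $|F|$. Thus $R$ is square, and we take determinants in (1). ∎

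In particular $H_T^{\mathrm{odd}}(M)=0$. From now on we regard $H_T^*(M)$ as a submodule of $S^F$.

Among the weights at all the fixed points, choose one representative $\alpha$ of each proportionality class, and call it a *direction*. Define $n_\alpha$ by $\prod_pe_M(p)\doteq\prod_\alpha\alpha^{n_\alpha}$. Lemma 1 and unique factorization give
$$D\doteq\prod_\alpha\alpha^{n_\alpha/2}.\tag{2}$$

A *congruence of order $k$ along $\alpha$* is a condition on $f\in S^F$ of the form
$$\alpha^k\mid\ell(f),\qquad\text{where }\ \ell(f)=\sum_pa_pf(p),\quad a_p\in\mathbb R .$$
Congruences along $\alpha$ are *independent* if their forms $\ell$ are linearly independent over $\mathbb R$.

**Lemma 2.** *Suppose that along each direction $\alpha$ we are given independent congruences, valid on $H_T^*(M)$, whose orders sum to at least $n_\alpha/2$. Then every $f\in S^F$ satisfying all these congruences lies in $H_T^*(M)$.*

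*Proof.* By Cramer's rule, $f=\sum_i(D_i/D)\,\eta_i$, where $D_i$ is the determinant of $R$ with its $i$-th row replaced by $f$. Every row of this new matrix satisfies the congruences.

Fix $\alpha$, and let its congruences be $\alpha^{k_j}\mid\ell_j(f)$. Extend the $\ell_j$ to a basis of the linear forms on $\mathbb R^F$, and make the corresponding real change of columns. This multiplies $D_i$ by a nonzero constant. The column belonging to $\ell_j$ is now divisible by $\alpha^{k_j}$, so $\alpha^{n_\alpha/2}\mid D_i$.

Distinct directions are coprime, so $D\mid D_i$ by (2). ∎

## 4. Proof of Theorem A

**Injectivity.** For any subtorus $K$, every component $X$ of $M^K$ meets $F$. Otherwise the nonzero class $\theta_X$ would vanish on $F$, contrary to Lemma 1.

So the closure of each stratum $Y$ contains a fixed point $p$, and any assignment satisfies $f(Y)=f(p)|_{\mathfrak t_Y}$. Assignments are therefore determined by their values on $F$. Since $\gamma(\eta)(p)=\eta(p)$, the map $\gamma$ is the first inclusion in
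$$H_T^*(M)\subset\mathcal A_T(M)\subset S^F .$$

**The count.** A piece $X\subset M^K$ contains an isolated fixed point, so it has even dimension $2d\ge2$. Hence $X\setminus F$ is connected, and the strata of degree one are exactly the sets $X\setminus F$.

The weights of $X$ vanish on the Lie algebra of $K$, so that algebra is $\ker\alpha$ for a unique direction $\alpha$. Thus $e_X(p)=w_p\alpha^d$ with $w_p\in\mathbb R\setminus\{0\}$.

The pieces with a given direction $\alpha$ are disjoint. Their tangent spaces at fixed points account for exactly the weights proportional to $\alpha$. Therefore
$$n_\alpha=\sum_{X\text{ of direction }\alpha}d_Xm_X .$$
Independent families of congruences supported on disjoint sets remain independent when combined. So to apply Lemma 2 we need only the following.

> $(\ast)$ For each piece $X$, find independent congruences along its direction, supported on $X^T$ and valid on $H_T^*(M)$, of total order at least $dm/2$.

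The ABBV formula for $1\in H_T^*(X)$ gives
$$\sum_{p\in X^T}1/w_p=0,\tag{3}$$
so $m\ge2$. Fix $p_0\in X^T$. For an assignment $f$, the polynomials $f(p)$ with $p\in X^T$ all restrict to $f(X\setminus F)$ on $\ker\alpha$. So every assignment satisfies the $m-1$ independent congruences
$$\alpha\mid f(p)-f(p_0),\qquad p\in X^T\setminus\{p_0\}.\tag{4}$$

**If $M$ is GKM,** then $d=1$ for every piece. The congruences (4) have total order $m-1\ge m/2$, so $(\ast)$ holds. By Lemma 2, every assignment is cohomological.

**If $M$ is not GKM,** take a fixed point $p$ on a piece with $d\ge2$ and direction $\alpha$. Let $\delta(p)$ be the product of the distinct directions of the weights at $p$, and let $\delta$ be zero on every other stratum.

Suppose that $p\in\overline Z$ for a stratum $Z\ne\{p\}$. Then $T_p\overline Z\ne0$, so some weight at $p$ vanishes on $\mathfrak t_Z$, and $\delta(p)|_{\mathfrak t_Z}=0$. Thus $\delta$ is an assignment. But $\alpha^2$ divides $e_M(p)$ and does not divide $\delta(p)$. Hence $\delta(p)/e_M(p)\notin S$, and by the ABBV formula $\delta$ is not cohomological. ∎

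Both rings are finite-dimensional in each degree. So when $M$ is not GKM, there is no graded isomorphism between them at all.

## 5. Proof of Theorem B

Cohomological assignments pass every test, by the ABBV formula on $X$. For the converse, we show that each test, together with (4), supplies the congruences required in $(\ast)$.

**(a)** If $d=1$, then (4) already suffices. If $d=2$, then by (3) the test says
$$\alpha^2\ \Big|\ \sum_{p\ne p_0}\frac{f(p)-f(p_0)}{w_p}.$$
Replace any one of the congruences (4) by this one. The family stays independent, because all the coefficients $1/w_p$ are nonzero. Its total order is $(m-2)+2=m=dm/2$.

**(b)** The piece $X$ is a compact Hamiltonian manifold for the circle $T/K$, so Lemma 1 applies to it, over the ring $\mathbb R[\alpha]$. The basis therefore has $m$ elements. Write $\tau_j(p)=t_{jp}\alpha^{k_j}$, where $t_{jp}\in\mathbb R$ and $2k_j=\deg\tau_j\le2d$. Lemma 1 reads
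$$\det(t_{jp})^2\,\alpha^{2\sum_jk_j}\doteq\alpha^{dm}.$$
So $(t_{jp})$ is invertible and $\sum_jk_j=dm/2$. The test consists of the independent congruences
$$\alpha^{d-k_j}\ \Big|\ \sum_{p\in X^T}\frac{t_{jp}}{w_p}\,f(p),\qquad j=1,\dots,m.$$
Their total order is $dm-dm/2=dm/2$.

**(c)** We show that this is a case of (b). Lemma 1 gives $\dim H^*(X)=m=d+1$. So the nonzero powers $1,[\omega],\dots,[\omega]^d$ of the symplectic class form a basis of $H^*(X)$.

Let $u\in H^2_{T/K}(X)$ lift $[\omega]$. Since $K$ acts trivially on $TX$, we may regard $c$ as a class in $H^2_{T/K}(X)$, and then $c=au+b\alpha$ with $a,b\in\mathbb R$. The weights of $X$ are all positive multiples of $\alpha$ at one extremum of the moment map, and all negative multiples at the other. As $c(p)$ is the sum of the weights at $p$, it is not constant in $p$. Hence $a\ne0$.

Thus $1,c,\dots,c^d$ map to a basis of $H^*(X)$, so they form a basis of $H^*_{T/K}(X)$. This recovers an observation of Tolman [T]. Apply (b) to this basis. The condition for $c^d$ holds automatically, since each $c(p)^d/e_X(p)$ is a real number. ∎

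## 6. Comparison with the conditions in [GSZ]

Let $f$ be homogeneous of polynomial degree $k$, and let $\tau\in H^{2i}_{T/K}(X)$. Then $I_X(f\tau)$ is a homogeneous rational function of degree $k+i-d$. For $i<d-k$, it lies in $S$ exactly when it vanishes.

**Circles.** If $T$ is a circle, $I_X(f\tau)$ is a real multiple of $\alpha^{k+i-d}$, so the conditions with $i\ge d-k$ are automatic. Test (c) becomes
$$I_X(fc^i)=0\qquad\text{for all } i<d-k,\tag{5}$$
which is [GSZ, Corollary 7.13].

In the same way, test (b) for the canonical classes gives [GSZ, Theorems 7.6 and 7.9]. The properties used in the proof of (b) are immediate for those classes. Their restriction matrix is triangular with nonzero diagonal by definition. Their degrees are the indices of a perfect Morse function, so they are at most $2d$ and sum to $dm$.

**Higher rank.** Complete $\alpha$ to linear coordinates $\alpha,y_2,\dots,y_r$ on $\mathfrak t$. On $X^T$ write $f=\sum_Jy^Jf_J$, where $f_J$ takes values in $\mathbb R[\alpha]$ and has degree $k-|J|$. Then
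$$I_X(fc^i)=\sum_Jy^J\,I_X(f_Jc^i).$$
So test (c) is equivalent to (5) for *each coefficient $f_J$, with its own degree*. This is what the reduction to circles in [GSZ] yields. Condition (ii)′ of [GSZ, Theorem 7.14] imposes (5) only on $f$ itself. That condition is necessary, but it is not sufficient.

**Counterexample.** Let $T=S^1\times S^1$, so $S=\mathbb R[x,y]$, and let $M=\mathbb{CP}^3\times\mathbb{CP}^1$. The first circle acts on $\mathbb{CP}^3$ with weights $0,1,2,3$, and the second rotates $\mathbb{CP}^1$. The pieces are four copies of $\mathbb{CP}^1$ and two copies of $\mathbb{CP}^3$, so the hypotheses of that theorem hold.

Let $p$ be the fixed point with weights $x,2x,3x,y$. Put $f(p)=xy^2$ and $f=0$ elsewhere. This is $y\delta$ in the notation of §4, so it is an assignment, with $k=3$. It passes test (a) on each $\mathbb{CP}^1$. On each $\mathbb{CP}^3$, condition (5) is vacuous because $d-k=0$. Nevertheless
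$$\sum_{q\in F}\frac{f(q)}{e_M(q)}=\frac{xy^2}{6x^3y}=\frac{y}{6x^2}\notin S,$$
so $f$ is not cohomological. Test (c) detects this at $i=0$.
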